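\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\reals}{{\mathbb{R}}}
\newcommand{\nats}{{\mathbb{N}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\bfj}{{\mathbf{j}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\begin{document}

\title[A short proof of Stovall's theorem]{A short proof of the $L^p$ improving theorem for multilinear Radon-like transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Stovall's theorem, which determines, apart from endpoints, the Lebesgue space bounds for multilinear Radon-like transforms with smooth one-dimensional fibres. The bilinear case is the theorem of Tao and Wright. The proof uses no Carnot--Carath\'eodory balls, central sets, or degree theory.
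\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n,k\geq2$, smooth submersions $\pi_1,\ldots,\pi_k:\reals^n\to\reals^{n-1}$, and a cutoff function $a$, by which we mean a nonnegative $a\in C_c^\infty(\reals^n)$ with $a(0)>0$. This article concerns the form
\[
 S(f_1,\ldots,f_k):=\int_{\reals^n}\prod_{j=1}^k f_j(\pi_j(x))\,a(x)\,dx
\]
and the exponents $p=(p_1,\ldots,p_k)$ for which
\begin{equation}\label{strong}
 |S(f_1,\ldots,f_k)|\leq C\prod_{j=1}^k\|f_j\|_{L^{p_j}(\reals^{n-1})}.
\end{equation}

For $a$ of small support, these exponents are known except for boundary cases. The bilinear problem was solved by Tao and Wright \cite{TW}, and Christ \cite{ChRL} found a second proof. Stovall \cite{St} then solved the problem for every $k$.

All three proofs rest on Christ's method of refinements \cite{CCC}, in which the measure of a set is bounded below by mapping into it with a composition of $n$ flows. Their length has three main sources. First, Lie brackets are related to the Jacobian of this map through a theory of multi-parameter Carnot--Carath\'eodory balls, with estimates uniform in the center and the radii. Second, the sets of flow times are given a special structure (they are made \emph{central} or \emph{generic}), and the resulting widths and losses are carried through the argument. Third, the multiplicity of a map that is merely smooth has to be controlled; in \cite{ChRL,St} this involves rescaling by those widths and a topological degree argument.

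Our aim is to prove Stovall's theorem in full with much less. We keep the method of refinements. In place of the theory of balls we use a Taylor expansion at the single point $0$, which gives both the necessary conditions and the information we need about Jacobians. In place of central sets we use a form of an inequality of Gressman \cite{G}, valid for arbitrary sets, for which we give a proof of a few lines. The multiplicity is controlled by the contraction principle. These steps can be kept independent of one another because we first prove an inequality with the endpoint exponents and an additive error, \eqref{additive} below. The loss in the exponents then comes from one use of the pigeonhole principle at the very end. Section~\ref{related} says where the ingredients come from.

Besides standard facts from analysis, ordinary differential equations and convexity, we use only B\'ezout's theorem, in the following form \cite[\S11.5]{BCR}: \emph{if $\Psi:\reals^n\to\reals^n$ is a polynomial map of degree at most $M$ and $z\in\reals^n$, then at most $M^n$ points $t$ satisfy $\Psi(t)=z$ and $\det D\Psi(t)\neq0$.}

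\medskip
{\bf Notation.} We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Constants may depend on the maps, vector fields, cutoff, exponents and weights, and on the integer $N$ in Section~\ref{suffpf}. They never depend on the functions $f_j$, the set $\Omega$, the base point $x$, or the scales $\delta$ and $r$. For a tuple $b$ of nonnegative exponents, $|b|:=\sum b_j$ and $\alpha^b:=\prod\alpha_j^{b_j}$. A set $K\subset[0,\infty)^k$ is \emph{upward closed} if $K+[0,\infty)^k=K$. Finally, $\nats=\{1,2,\ldots\}$, and $V$ always denotes a small open ball in $\reals^n$ centered at $0$.

\section{Reduction to an inequality for sets}

If $\sum p_j^{-1}\leq1$, then \eqref{strong} follows from H\"older's inequality. If some $p_i<1$, it fails: take $f_i$ to be the characteristic function of a shrinking ball about $\pi_i(0)$, and the other $f_j$ to be those of unit balls about $\pi_j(0)$. So we assume from now on that
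\begin{equation}\label{range}
 p\in[1,\infty]^k,\qquad \sum_{j=1}^k p_j^{-1}>1,
\end{equation}
and we put
\[
 b(p):=\frac{(p_1^{-1},\ldots,p_k^{-1})}{\sum_j p_j^{-1}-1}.
\]
The form $S$ is \emph{$L^p$-improving} if \eqref{strong} holds for at least one such $p$. It is of \emph{restricted weak type} $p$ if \eqref{strong} holds for characteristic functions of Borel sets.

For a compact set $\Omega\subset V$ of positive measure, let
\[
 \alpha_j=\alpha_j(\Omega):=|\Omega|/|\pi_j(\Omega)|,\qquad 1\leq j\leq k.
\]
Let $G(V)$ be the set of $b\in[0,\infty)^k$ such that $\alpha^b\lesssim|\Omega|$ for all such $\Omega$. This set is convex. It is also upward closed, since $\alpha_j\lesssim1$ for a submersion $\pi_j$. For $\theta\in[0,\infty)^k$ with $|\theta|>1$, rearranging gives
\begin{equation}\label{equiv}
 \frac{\theta}{|\theta|-1}\in G(V)\quad\Longleftrightarrow\quad
 |\Omega|\lesssim\prod_{j=1}^k|\pi_j(\Omega)|^{\theta_j}\ \text{ for all such }\Omega.
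\end{equation}

\begin{lemma}\label{reduction}
{\rm(i)} If $S$ is of restricted weak type $p$, then $b(p)\in G(V)$ for all sufficiently small $V$.

{\rm(ii)} If $b(p)$ is an interior point of $G(V)$ and $\supp a\subset V$, then \eqref{strong} holds.
\end{lemma}

\begin{proof}
For (i), choose $V$ on which $a\gtrsim1$, take $f_j=\chi_{\pi_j(\Omega)}$, and use \eqref{equiv}.

In (ii) every entry of $b(p)$ is positive, so every $p_j$ is finite. Choose $\theta_j>p_j^{-1}$ so close to $p_j^{-1}$ that $\theta/(|\theta|-1)\in G(V)$. Let the $f_j$ be Borel functions with $\|f_j\|_{L^{p_j}}=1$, and for $u\in(0,\infty)^k$ set
\[
 A_u:=\{x\in V:|f_j(\pi_j(x))|>u_j\text{ for all }j\}.
\]
Every compact $\Omega\subset A_u$ has $|\pi_j(\Omega)|\lesssim\min(1,u_j^{-p_j})$. By \eqref{equiv} and inner regularity,
\[
 |S(f_1,\ldots,f_k)|\lesssim\int_{(0,\infty)^k}|A_u|\,du
 \lesssim\prod_{j=1}^k\int_0^\infty\min(1,u_j^{-p_j\theta_j})\,du_j\lesssim1.\qedhere
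\]
\end{proof}

\section{The Newton polytope and statement of results}

Let $X_j$ be a smooth nonvanishing vector field with $D\pi_j(X_j)=0$. Near $0$, choose a smooth function $\tau_j$ with $X_j\tau_j=1$. Then $(\pi_j,\tau_j)$ maps a neighborhood of $0$ diffeomorphically onto the product of a ball and an interval, and distorts measure by a bounded factor. In these \emph{fibre coordinates} the flow $e^{sX_j}$ is translation by $s$ in the last variable. We always take the flow within this neighborhood, and we take $V$ with closure inside it for each $j$.

We use the terminology of \cite{TW,St}. A \emph{word} $w$ is a nonempty finite sequence of letters from $\{1,\ldots,k\}$, and $\deg w$ is the $k$-tuple counting the occurrences of each letter. Put $X_{(j)}:=X_j$ and $X_{(w,j)}:=[X_w,X_j]$. The Jacobi identity
\[
 [X_v,[X_w,X_j]]=[[X_v,X_w],X_j]-[[X_v,X_j],X_w]
\]
and induction on the length of the second word show that
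\begin{equation}\label{jacobi}
 [X_v,X_w]\in\spn_{\reals}\{X_u:\deg u=\deg v+\deg w\}.
\end{equation}
The \emph{H\"ormander condition} holds at $x$ if the vectors $X_w(x)$ span $\reals^n$. For an $n$-tuple of words $I=(w_1,\ldots,w_n)$, put
\[
 \lambda_I:=\det(X_{w_1},\ldots,X_{w_n}),\qquad \deg I:=\sum_{i=1}^n\deg w_i.
\]
The \emph{Newton polytope} $P$ is the smallest closed, convex, upward closed set containing $\{\deg I:\lambda_I(0)\neq0\}$. It is empty exactly when the H\"ormander condition fails at $0$.

We will prove the following results, which are Theorems 1, 2 and 3 of \cite{St}. The third is the main one.

\begin{theorem}\label{horm}
An $L^p$-improving form $S$ satisfies the H\"ormander condition at every point of $\{a\neq0\}$.
\end{theorem}

\begin{theorem}\label{nec}
Let $p$ satisfy \eqref{range}. If $S$ is of restricted weak type $p$, then $b(p)\in P$.
\end{theorem}

\begin{theorem}\label{suff}
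There is a neighborhood $V$ of $0$ such that, when $\supp a\subset V$, the estimate \eqref{strong} holds for every $p$ satisfying \eqref{range} for which $b(p)$ is an interior point of $P$.
\end{theorem}

For $p=(k-\eps,\ldots,k-\eps)$ we have $b(p)=(\eps^{-1},\ldots,\eps^{-1})$, which is interior to $P$ if $P\neq\emptyset$ and $\eps$ is small. This gives the following consequence.

\begin{cor}
For $a$ of sufficiently small support, $S$ is $L^p$-improving exactly when the H\"ormander condition holds throughout $\{a\neq0\}$.
\end{cor}

\section{Related work}\label{related}

The history of the problem is described in \cite{TW,St}. The bilinear case of the corollary is due to Christ, Nagel, Stein and Wainger \cite{CNSW}. Here we discuss only the work on which our proof draws.

\subsection*{Brackets and Jacobians}
Proposition~\ref{jacobians} below is one inclusion of an identity of polytopes due to Stovall \cite[Proposition 2.3]{St2}. Her proof, like ours, tests the polytope against one weight at a time, and it also uses the device of adjoining the coordinate vector fields. It depends on Street's theory of multi-parameter balls \cite{Str}, which extends that of Nagel, Stein and Wainger \cite{NSW}, and it yields uniform constants.

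We need no uniformity, and so we can use the nilpotent approximation of control theory instead. Lemma~\ref{order} and Proposition~\ref{blowup} are a weighted version of the known fact that canonical coordinates of the second kind are privileged; see Hermes \cite{He}, Bianchini and Stefani \cite{BS}, Bella\"iche \cite{Be}, and the notes of Jean \cite{J}. We prove what we use. The argument in Section~\ref{flows} that raises the rank one flow at a time is Krener's \cite{K}, and it also appears in \cite{St2}. We do not reprove the volume and doubling estimates for balls in \cite{St}, or the restatement of Theorem~\ref{suff} in terms of balls given there.

\subsection*{Polynomials on measurable sets}
Gressman \cite{G} discovered that central sets can be dispensed with, and so obtained endpoint restricted weak type bounds when the $X_j$ generate a nilpotent Lie algebra. Christ, Dendrinos, Stovall and Street \cite[Section 2]{CDSS} gave another proof by a stopping time argument. Lemma~\ref{markov} is a variant of \cite[Theorem 1]{G} in which the good points are not required to come from a single interval, and Lemma~\ref{tree} iterates it in the manner of those papers. Our proof of Lemma~\ref{markov} uses an Auerbach basis. For a related argument, without derivatives, see \cite{G2}.

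\subsection*{Counting preimages}
Comparison with a Taylor polynomial, followed by B\'ezout's theorem, is used for this purpose in \cite{TW,ChRL}, and the general idea goes back at least to Yomdin \cite{Y}. Lemma~\ref{mult} takes the place of \cite[Lemma 7.1]{ChRL}. Since it allows an additive error, it needs no hypothesis on the Jacobian or on the structure of the domain.

\section{Weighted dilations}\label{dilations}

In this section $X_1,\ldots,X_k$ may be any smooth vector fields that satisfy the H\"ormander condition at $0$. For a \emph{weight} $\nu\in\nats^k$, write $\nu(w):=\nu\cdot\deg w$ and
\[
 Q(\nu):=\min\{\nu\cdot\deg I:\lambda_I(0)\neq0\}=\min_{b\in P}\nu\cdot b.
\]
These numbers determine $P$, by the following standard observation.

\begin{lemma}\label{separation}
Let $K\subset[0,\infty)^k$ be nonempty, closed, convex and upward closed. If $\nu\cdot b\geq\inf_{b'\in K}\nu\cdot b'$ for every $\nu\in\nats^k$, then $b\in K$.
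\end{lemma}

\begin{proof}
If $b\notin K$, then $\nu\cdot b<\inf_{b'\in K}\nu\cdot b'$ for some $\nu\in\reals^k$. The entries of $\nu$ are nonnegative because $K$ is upward closed. Increasing them slightly preserves the inequality, so we may make them positive and rational, and then clear denominators.
\end{proof}

Fix $\nu$, and choose $I=(w_1,\ldots,w_n)$ attaining the minimum $Q(\nu)$. Put $Z_i:=X_{w_i}$ and $d_i:=\nu(w_i)$, so that $\sum d_i=Q(\nu)$. For every word $w$,
\begin{equation}\label{exchange}
 X_w(0)\in\spn\{Z_i(0):d_i\leq\nu(w)\}.
\end{equation}
Indeed, if $Z_i(0)$ occurs in the expansion of $X_w(0)$ in the basis $Z_1(0),\ldots,Z_n(0)$, then replacing $w_i$ by $w$ leaves $\lambda_I(0)$ nonzero, and minimality gives $d_i\leq\nu(w)$.

The map $y\mapsto e^{y_nZ_n}\circ\cdots\circ e^{y_1Z_1}(0)$ defines coordinates $y$ near $0$, in which $Z_i(0)=\partial_{y_i}$. Differentiating first in $y_n$, then in $y_{n-1}$, and so on, we find that
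\begin{equation}\label{ordered}
 \partial_y^\gamma f(0)=Z_1^{\gamma_1}\cdots Z_n^{\gamma_n}f(0)
\end{equation}
for every smooth $f$ and multi-index $\gamma$.

\begin{lemma}\label{order}
Suppose that $\partial_y^\gamma f(0)=0$ whenever $d\cdot\gamma<s$. Then
\[
 X_{v_1}\cdots X_{v_m}f(0)=0
\]
for all $m\geq0$ and all words $v_1,\ldots,v_m$ with $\nu(v_1)+\cdots+\nu(v_m)<s$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=0$ is the hypothesis with $\gamma=0$. By \eqref{jacobi}, exchanging two adjacent factors changes the expression by a combination of expressions with $m-1$ factors and the same total weight. These vanish, so the order of the factors is immaterial.

The leftmost factor enters only through its value at $0$. By \eqref{exchange} we may replace it by a combination of fields $Z_i$ of no greater weight. Bringing each factor to the left in turn, we reduce to products of $m$ fields $Z_i$ with total weight less than $s$. After reordering, these give zero by \eqref{ordered}.
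\end{proof}

In the coordinates $y$, define dilations and rescaled vector fields by
\[
 \Delta_\delta(y):=(\delta^{d_1}y_1,\ldots,\delta^{d_n}y_n),\qquad
 X_j^\delta:=\delta^{\nu_j}\Delta_\delta^*X_j,
\]
where $\delta>0$ and the star denotes pullback. Thus
\begin{equation}\label{conjugate}
 \det\Delta_\delta=\delta^{Q(\nu)},\qquad
 \Delta_\delta\circ e^{sX_j^\delta}=e^{s\delta^{\nu_j}X_j}\circ\Delta_\delta.
\end{equation}

\begin{prop}\label{blowup}
As $\delta\to0$, the fields $X_j^\delta$ converge in $C^\infty$ on compact subsets of $\reals^n$. The limits $X_j^0$ satisfy the H\"ormander condition at $0$.
\end{prop}

\begin{proof}
The $i$-th component of $X_j^\delta$ is $\delta^{\nu_j-d_i}g(\Delta_\delta y)$, where $g:=X_jy_i$. Apply Lemma~\ref{order} with $f=y_i$ and $s=d_i$. Together with \eqref{ordered}, it gives
\[
 \partial_y^\gamma g(0)=Z_1^{\gamma_1}\cdots Z_n^{\gamma_n}X_jy_i(0)=0
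 \quad\text{if }d\cdot\gamma<d_i-\nu_j.
\]
By Taylor's theorem, the smooth function $(\delta,y)\mapsto g(\Delta_\delta y)$ is $O(\delta^{d_i-\nu_j})$. Its quotient by $\delta^{d_i-\nu_j}$ therefore extends smoothly to $\delta=0$, which proves the convergence.

Pullback respects brackets, so the bracket of the $X_j^\delta$ indexed by $w_i$ is $\delta^{d_i}\Delta_\delta^*Z_i$. Its value at $0$ is $\partial_{y_i}$ for every $\delta>0$, and hence also in the limit.
\end{proof}

\section{Proof of Theorems~\ref{horm} and~\ref{nec}}

Suppose that $S$ is of restricted weak type $p$, and write $b=b(p)$. By Lemma~\ref{reduction}, $b\in G(V)$ for some $V$.

Assume first that the H\"ormander condition holds at $0$. Given a weight $\nu$, consider the boxes
\[
 \Omega_\delta:=\Delta_\delta([-1,1]^n),\qquad \Omega_\delta^*:=\Delta_\delta([-2,2]^n)
\]
in the coordinates $y$. For small $\delta$, both have measure comparable to $\delta^{Q(\nu)}$. By Proposition~\ref{blowup} the $X_j^\delta$ are uniformly bounded on $[-2,2]^n$. So \eqref{conjugate} gives a constant $c>0$ such that $e^{sX_j}(\Omega_\delta)\subset\Omega_\delta^*$ for $|s|\leq c\delta^{\nu_j}$. By Fubini's theorem in fibre coordinates,
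\[
 \delta^{\nu_j}|\pi_j(\Omega_\delta)|\lesssim|\Omega_\delta^*|\sim|\Omega_\delta|,
\]
that is, $\alpha_j(\Omega_\delta)\gtrsim\delta^{\nu_j}$. Inserting this in $\alpha^b\lesssim|\Omega_\delta|$ and letting $\delta\to0$, we obtain
\begin{equation}\label{test}
 \sum_{j=1}^k\nu_jb_j\geq Q(\nu).
\end{equation}
Since $\nu$ was arbitrary, $b\in P$ by Lemma~\ref{separation}.

Now assume that the H\"ormander condition fails at $0$. Give $X_1,\ldots,X_k$ weight $1$, and adjoin the fields $\partial_{x_1},\ldots,\partial_{x_n}$ with weight $L\in\nats$. Section~\ref{dilations} applies to the enlarged family. Any $n$-tuple of its words with $\lambda_I(0)\neq0$ contains a new letter, so $Q(\nu)\geq L$. The proof of \eqref{test}, using the boxes of the enlarged family and the flows of the original $k$ fields, now gives $|b|\geq L$. For large $L$ this is a contradiction, and Theorem~\ref{nec} is proved.

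We have shown in particular that an $L^p$-improving form satisfies the H\"ormander condition at $0$. Any point where $a\neq0$ can be taken as the origin, so Theorem~\ref{horm} follows. \qed

\section{Jacobians of iterated flows}\label{flows}

From now on we assume the H\"ormander condition at $0$, since otherwise Theorem~\ref{suff} is vacuous. For $\bfj=(j_1,\ldots,j_n)\in\{1,\ldots,k\}^n$ and small $x,t\in\reals^n$, let
\[
 \Phi_x^{\bfj}(t):=e^{t_nX_{j_n}}\circ\cdots\circ e^{t_1X_{j_1}}(x),\qquad
 J_x^{\bfj}(t):=\det D\Phi_x^{\bfj}(t).
\]
For a multi-index $\beta=(\beta_1,\ldots,\beta_n)$, put
\[
 \deg(\bfj,\beta):=\sum_{i=1}^n(\beta_i+1)\mathbf{e}_{j_i},
\]
where $\mathbf{e}_1,\ldots,\mathbf{e}_k$ is the standard basis of $\reals^k$. Let $B$ be the set of minimal elements, in the coordinatewise order, of
\[
 \{\deg(\bfj,\beta):\partial_t^\beta J_0^{\bfj}(0)\neq0\}.
\]
A set of $k$-tuples of nonnegative integers has finitely many minimal elements (Dickson's lemma), so $B$ is finite.

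\begin{prop}\label{jacobians}
$P\subset\conv(B)+[0,\infty)^k$.
\end{prop}

\begin{proof}
By Lemma~\ref{separation}, it is enough to find, for each weight $\nu$, a pair $(\bfj,\beta)$ with
\begin{equation}\label{goal}
 \partial_t^\beta J_0^{\bfj}(0)\neq0\qquad\text{and}\qquad\nu\cdot\deg(\bfj,\beta)\leq Q(\nu).
\end{equation}

Let $X_j^0$ be the limits in Proposition~\ref{blowup}. Their brackets span on a neighborhood of $0$, and we consider only times so small that compositions of $n$ flows starting at $0$ remain there. We claim that for each $m\leq n$, some map
\[
 (t_1,\ldots,t_m)\mapsto e^{t_mX^0_{j_m}}\circ\cdots\circ e^{t_1X^0_{j_1}}(0)
\]
has rank $m$ at some point. This is trivial for $m=0$. If it holds for some $m<n$, then near that point the map parametrizes an $m$-dimensional submanifold $M$. The $X_j^0$ cannot all be tangent to $M$, for then their brackets would be too. Choose $X^0_{j_{m+1}}$ that fails to be tangent at the point of $M$ with parameter $t'$. Appending its flow gives a map of rank $m+1$ at $(t',0)$, and the claim follows.

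Take $\bfj$ and a point $t$ from the case $m=n$. For small $\delta\geq0$, let $\Phi^\delta$ be the map $\Phi_0^{\bfj}$ formed with the fields $X_j^\delta$. By continuous dependence of flows on the vector fields, $\det D\Phi^\delta(t)\to\det D\Phi^0(t)\neq0$. By \eqref{conjugate}, in the coordinates $y$ we have the identity
\[
 \Phi_0^{\bfj}(\delta^{\nu_{j_1}}s_1,\ldots,\delta^{\nu_{j_n}}s_n)=\Delta_\delta(\Phi^\delta(s)).
\]
Take Jacobians at $s=t$. The change of coordinates contributes a factor comparable to $1$, so
\[
 \delta^{\nu_{j_1}+\cdots+\nu_{j_n}}\,
 |J_0^{\bfj}(\delta^{\nu_{j_1}}t_1,\ldots,\delta^{\nu_{j_n}}t_n)|\sim\delta^{Q(\nu)}
 \qquad\text{as }\delta\to0.
\]
If no $\beta$ satisfied \eqref{goal}, the left side would be $O(\delta^{Q(\nu)+1})$ by Taylor's theorem.
\end{proof}

\section{Proof of Theorem~\ref{suff}}\label{suffpf}

For each $b\in B$ choose $(\bfj,\beta)$ with $b=\deg(\bfj,\beta)$ and $\partial_t^\beta J_0^{\bfj}(0)\neq0$. Choose $0<\rho<1$ such that all the maps $(x,t)\mapsto\Phi_x^{\bfj}(t)$ are smooth on a neighborhood of $\{|x|\leq\rho,\ |t|\leq\rho\}$. Then choose $V$, with $|V|\leq1$ and radius a sufficiently small multiple of $\rho$, such that
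\begin{equation}\label{nonvanishing}
 |\partial_t^\beta J_x^{\bfj}(0)|\gtrsim1,\qquad x\in V,
\end{equation}
for each of the finitely many chosen pairs.

Fix one $b\in B$ and its pair $(\bfj,\beta)$, and drop the superscript $\bfj$. We will show that for every integer $N>|\beta|$ and every compact $\Omega\subset V$ of positive measure,
\begin{equation}\label{additive}
 \alpha(\Omega)^b\lesssim|\Omega|+(\diam\Omega)^N.
\end{equation}
To do so, we bound an integral of $|J_x|$ from below and from above. All polynomials in this section have real coefficients.

\subsection{Polynomials on a subset of the line}

\begin{lemma}\label{markov}
Let $E\subset\reals$ be a bounded Borel set of positive measure. There is a Borel set $E'\subset E$ with $|E'|\geq|E|/2$ such that
\[
 |E|^{m+1}|q^{(m)}(s)|\leq C_N\int_E|q|
\]
for all $s\in E'$, all $0\leq m\leq N$, and all polynomials $q$ of degree at most $N$.
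\end{lemma}

\begin{proof}
Give the polynomials of degree at most $N$ the norm $\|q\|:=\int_E|q|$. Choose $q_0,\ldots,q_N$ of norm $1$ so as to maximize the absolute value of the determinant of their coefficients. By Cramer's rule and maximality, every $q$ can be written as $\sum c_iq_i$ with $|c_i|\leq\|q\|$. It therefore suffices to treat the $q_i$.

Let $h:=|E|/(2(N+1)(2N+1))$. For each $i$, delete from $E$ the points where $|q_i|>1/h$, which have measure at most $h$. Delete also the points within distance $h$ of a complex zero of $q_i$, which have measure at most $2Nh$. At least half of $E$ remains. At a remaining point $s$, differentiating the factorization of $q_i$ into linear factors gives
\[
 |q_i^{(m)}(s)|\leq(N/h)^m|q_i(s)|\leq N^mh^{-m-1}.\qedhere
\]
\end{proof}

\subsection{Refinements and the lower bound}

\begin{lemma}\label{tree}
Let $\Omega\subset V$ be compact and of positive measure. There are a point $x\in\Omega$ and a Borel set $T\subset\{t\in\reals^n:|t|\leq C_0\diam\Omega\}$ such that $\Phi_x(T)\subset\Omega$ and
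\[
 \int_T|q(t)|\,dt\gtrsim\alpha^b|\partial^\beta q(0)|
\]
for every polynomial $q$ on $\reals^n$ of degree at most $N$. The constant $C_0$ depends only on the fibre coordinates.
\end{lemma}

\begin{proof}
We construct Borel sets $\Omega=\Omega_n\supset\cdots\supset\Omega_0$ with $|\Omega_i|\gtrsim|\Omega|$. Suppose $\Omega_i$ is given, with $i\geq1$. For $x\in\Omega_i$ put
\[
 F_i(x):=\{s:e^{sX_{j_i}}(x)\in\Omega_i\}.
\]
Let $\Omega_{i-1}$ consist of those $x\in\Omega_i$ such that
\begin{equation}\label{good}
 \int_{F_i(x)}|q(s)|\,ds\geq c_i\,\alpha_{j_i}^{\beta_i+1}|q^{(\beta_i)}(0)|
\end{equation}
for all polynomials $q$ in one variable of degree at most $N$. Here $c_i>0$ is a small constant, and $\alpha_{j_i}=\alpha_{j_i}(\Omega)$. It is enough to test polynomials with rational coefficients, so $\Omega_{i-1}$ is a Borel set.

In the fibre coordinates $(\pi_{j_i},\tau_{j_i})$ we have $F_i(x)=E-\tau_{j_i}(x)$, where $E\subset\reals$ is the slice of $\Omega_i$ over $\pi_{j_i}(x)$. The slices with $|E|<c\alpha_{j_i}$ make up a set of measure
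\[
 O(c\alpha_{j_i}|\pi_{j_i}(\Omega)|)=O(c|\Omega|),
\]
which is at most $|\Omega_i|/2$ for a small constant $c$. If $c_i$ is small enough, Lemma~\ref{markov} shows that at least half of each remaining slice belongs to $\Omega_{i-1}$. Hence $|\Omega_{i-1}|\gtrsim|\Omega|$.

Choose any $x\in\Omega_0$. Given $t$, write $x_0:=x$ and $x_i:=e^{t_iX_{j_i}}(x_{i-1})$, and let
\[
 T:=\{t:t_i\in F_i(x_{i-1})\text{ for }i=1,\ldots,n\}.
\]
For $t\in T$ we have $x_i\in\Omega_i$ for all $i$. In particular $\Phi_x(t)=x_n\in\Omega$, and $|t_i|=|\tau_{j_i}(x_i)-\tau_{j_i}(x_{i-1})|\lesssim\diam\Omega$. Apply \eqref{good} to the integral in $t_n$, then to the integral in $t_{n-1}$, and so on. The step in $t_i$ replaces the polynomial by its $\beta_i$-th derivative at $t_i=0$, which is a polynomial of degree at most $N$ in the earlier variables. Thus
\[
 \int_T|q|=\int_{F_1(x_0)}\!\!\cdots\int_{F_n(x_{n-1})}|q|\,dt_n\cdots dt_1
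 \gtrsim\Big(\prod_{i=1}^n\alpha_{j_i}^{\beta_i+1}\Big)|\partial^\beta q(0)|,
\]
and the product equals $\alpha^b$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{mult}
Let $x\in V$ and $0<r\leq\rho/2$. If $T\subset\{|t|\leq r\}$ and $\Omega\subset\reals^n$ are Borel sets with $\Phi_x(T)\subset\Omega$, then
\[
 \int_T|J_x(t)|\,dt\lesssim|\Omega|+r^N.
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_x$ and $\eta=r^N$. Each derivative of $\Phi$ is bounded on $\{|t|\leq\rho\}$, uniformly in $x$. In particular the integral is $O(1)$, so we may assume that $r$ is small, depending on $N$. The part of $T$ where $|J_x|<\eta$ contributes $O(\eta)$. By the area formula, it suffices to show that for each $z\in\reals^n$ the set
\[
 R:=\{u:|u|\leq r,\ \Phi(u)=z,\ |J_x(u)|\geq\eta\}
\]
has at most $(3N)^n$ elements.

Let $\Psi$ be the Taylor polynomial of $\Phi$ at $0$ of degree $3N$. Then
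\begin{equation}\label{taylor}
 |\Phi-\Psi|+\|D\Phi-D\Psi\|\lesssim\eta^3\qquad\text{on }\{|t|\leq2r\}.
\end{equation}
For $u\in R$, the matrix $A:=D\Phi(u)$ satisfies $\|A^{-1}\|\lesssim\eta^{-1}$. So there is a constant $0<c<1$ such that, on the ball $\{|t-u|\leq2c\eta\}\subset\{|t|\leq2r\}$,
\[
 \|\mathrm{Id}-A^{-1}D\Phi\|\leq\tfrac14,\qquad
 \|\mathrm{Id}-A^{-1}D\Psi\|\leq\tfrac14+O(\eta^2)\leq\tfrac12.
\]
The first bound makes $\Phi$ injective on this ball, which therefore contains no other point of $R$. Hence the balls $B_u:=\{|t-u|\leq c\eta\}$, $u\in R$, are disjoint.

By the second bound, the map $t\mapsto t-A^{-1}(\Psi(t)-z)$ has Lipschitz constant at most $\frac12$ on $B_u$. By \eqref{taylor} it moves $u$ by $O(\eta^2)$, which is at most $c\eta/2$ for small $r$. It thus maps $B_u$ into itself and has a fixed point there. At that point $\Psi=z$, and $D\Psi$ is invertible by the second bound. B\'ezout's theorem allows at most $(3N)^n$ such points, so $\#R\leq(3N)^n$.
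\end{proof}

\subsection{Conclusion}
Given $\Omega$, take $x$ and $T$ from Lemma~\ref{tree}, and put $r:=C_0\diam\Omega$. Our choice of $V$ ensures that $r\leq\rho/2$. Let $q$ be the Taylor polynomial of $J_x$ at $0$ of degree $N$. Then $|q-J_x|\lesssim r^N$ on $T$, and $|\partial^\beta q(0)|\gtrsim1$ by \eqref{nonvanishing}. Lemmas~\ref{tree} and~\ref{mult} give
\[
 \alpha^b\lesssim\int_T|q|\lesssim\int_T|J_x|+r^N\lesssim|\Omega|+r^N,
\]
which is \eqref{additive}.

It remains to remove the error term. Let $\Omega\subset V$ be any compact set of positive measure, and put $\delta:=|\Omega|^{1/N}\leq1$. Cover $V$ by $O(\delta^{-n})$ closed cubes of side $\delta$. One of them meets $\Omega$ in a set $\Omega'$ with $|\Omega'|\gtrsim\delta^n|\Omega|$, and then $\alpha_j(\Omega')\gtrsim\delta^n\alpha_j(\Omega)$ for every $j$. Applying \eqref{additive} to $\Omega'$, we get
\[
 \delta^{n|b|}\alpha(\Omega)^b\lesssim|\Omega'|+\delta^N\leq2|\Omega|,
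 \qquad\text{that is,}\qquad
 \alpha(\Omega)^b\lesssim|\Omega|^{1-n|b|/N}.
\]
Since $N$ is arbitrarily large, $(1+\eps)b\in G(V)$ for every $\eps>0$.

This holds for each $b\in B$. As $G(V)$ is convex and upward closed, Proposition~\ref{jacobians} gives $(1+\eps)P\subset G(V)$ for every $\eps>0$. Each interior point of $P$ belongs to $(1+\eps)P$ for small $\eps$. Hence the interior of $P$ is contained in $G(V)$ and, being open, in the interior of $G(V)$. Theorem~\ref{suff} now follows from Lemma~\ref{reduction}(ii). \qed

\end{document}
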